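\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ve}{\operatorname{Vec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}

\title[bracket width for vector fields on algebraic groups]{The bracket width for vector fields on linear algebraic groups is one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over an algebraically closed field of characteristic zero, every vector field on a connected linear algebraic group is a single Lie bracket. The same holds on the affine homogeneous spaces $G/H$ of a semisimple group for which $N_G(H)/H$ is infinite, and for rational vector fields on an arbitrary variety.
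\end{abstract}

\maketitle

\section{Introduction}

The \emph{bracket width} of a Lie algebra $L$ is the least $m$ such that every $z \in [L,L]$ can be written as
\[
z = [x_1,y_1] + \dots + [x_m,y_m], \qquad x_i, y_i \in L .
\]
We work over an algebraically closed field $\KK$ of characteristic zero, and our varieties are irreducible. Finite-dimensional simple Lie algebras over $\KK$ have width one by a theorem of Brown \cite{Bro63}.

Dubouloz, Kunyavski\u{\i} and Regeta \cite{DKR21} began the study of this invariant for the simple Lie algebras $\Ve(X)$ of vector fields on smooth affine varieties. They found curves for which the width exceeds one; see also \cite{MR23}. They also proved that the width is one if $X$ has $\mathbb{A}^1$ or $\Gm$ as a direct factor. This covers the connected linear algebraic groups that are not semisimple \cite[Section 2]{DKR21}.

For semisimple groups only upper bounds have been available. Andrist and Regeta \cite{AR26} bounded the width of $\Ve(X)$ by $(\dim X+1)^2$ in general, by $n^2+n$ for $X = \SL_n$ and by three for $X=\SL_2$. The width is also at most the number of generators \cite[Lemma 1]{Rom16}. Over $\CC$ this number is finite by work of Bouaziz \cite{Bou26}. Jiang and Chen \cite{JC26} showed that the algebraic vector fields on a compact homogeneous space have two generators, which gives the bound two for its complexification. Counting generators cannot lead to width one. We determine the exact value.

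\begin{theorem}\label{thm-groups}
Let $G$ be a connected linear algebraic group of positive dimension over $\KK$. Then the bracket width of $\Ve(G)$ is one.
\end{theorem}

A matrix of trace zero is a commutator because it is conjugate to a matrix with zero diagonal. We prove an infinite-dimensional version of this fact. The diagonal is replaced by the component of weight zero for a $\Gm$-action, and conjugation by the action of the automorphism group of the variety. We write $\Ve_\omega(X)$ for the Lie algebra of vector fields with zero divergence with respect to a volume form $\omega$. On $G/H$ we use the $G$-invariant volume form, which may be defined only up to sign if $H$ is disconnected.

\begin{theorem}\label{thm-homogeneous}
Let $G$ be a connected semisimple group, let $H \subset G$ be a reductive subgroup with $N_G(H)/H$ infinite, and let $X = G/H$. There is a free $\Gm$-action on $X$, with generating vector field $E$, such that every $w \in \Ve(X)$ is mapped into $[E,\Ve(X)]$ by some volume preserving automorphism of $X$. Moreover, in each of the Lie algebras $\Ve(X)$ and $\Ve_\omega(X)$ every element is a single bracket.
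\end{theorem}

Besides the semisimple groups, this applies to the affine quadrics $\sum x_i^2 = 1$ of odd dimension at least three and to Stiefel varieties, see Example \ref{ex-stiefel}. We deduce it from a criterion for $\Gm$-varieties, Proposition \ref{prop-criterion}.

Zeng \cite{Zen26} recently proved that every smooth vector field on a closed manifold is a single bracket. The curves of \cite{DKR21} show that the corresponding statement fails for regular vector fields on affine varieties. It becomes true for all varieties once poles are allowed.

\begin{theorem}\label{thm-rational}
Every rational vector field on a variety over $\KK$ is the bracket of two rational vector fields.
\end{theorem}

The formula behind Theorem \ref{thm-rational} also gives width one for complements of hypersurfaces in $\mathbb{A}^n$. For $n=1$ this contradicts a conjecture of \cite{DKR21}, see Example \ref{ex-cylinder}.

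Our criterion needs a free $\Gm$-action. It does not decide the width for the Koras--Russell cubic \cite[Question 3.4]{AR26}, and it leaves the following case open.

\begin{question}
Let $G$ be semisimple and let $H \subsetneq G$ be reductive with $N_G(H)/H$ finite. Is the bracket width of $\Ve(G/H)$ equal to one?
\end{question}

\section{$\Gm$-varieties with a volume form}

In this section $X$ is a smooth affine variety of dimension $n \geq 3$ with a free $\Gm$-action and an invariant volume form $\omega$. We allow $\omega$ to be defined only up to sign. This means that the given object is a nowhere vanishing section $\omega^{\otimes 2}$ of the square of the canonical bundle. An automorphism is \emph{volume preserving} if it fixes this section.

The action grades the ring $A = \KK[X]$, the module $\Ve(X)$ and the module $\Lambda = \bigwedge_A^2 \Ve(X)$ of bivector fields. We write $z_k$ for the component of weight $k$ of $z$, and $\theta \cdot z$ for the Lie derivative of $z$ along a vector field $\theta$. The generator $E$ of the action satisfies $E \cdot z_k = k z_k$.

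The volume form defines divergence operators of weight zero
\[
\Lambda \xrightarrow{\ \delta\ } \Ve(X) \xrightarrow{\ \delta\ } A .
\]
In formal coordinates with $\omega = \pm dx_1 \wedge \dots \wedge dx_n$ they are $\delta \theta = \sum_i \partial_i \theta^i$ and $(\delta B)^j = \sum_i \partial_i B^{ij}$. Contraction with $\omega$ turns them into the exterior derivative, up to sign. For $\theta, \eta \in \Ve_\omega(X)$, $B \in \Lambda$ and $a \in A$ we have $\delta\delta B = 0$ and
\begin{equation}\label{eq-delta}
\delta(\theta \wedge \eta) = [\theta,\eta], \qquad [\theta, \delta B] = \delta(\theta \cdot B), \qquad (\delta B)(a) = -\delta(\iota_{da} B).
\end{equation}
If $\theta$ is a locally nilpotent derivation (LND), then $\exp(t\theta)$ multiplies $\omega^{\otimes 2}$ by a unit of $A[t]$ that equals $1$ at $t=0$. Hence $\exp(t\theta)$ is volume preserving and $\delta\theta = 0$.

We regard automorphisms as operators on $A$; they act on vector fields by conjugation. For $k \geq 1$ let $U_k$ be the group of volume preserving automorphisms of the form
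\[
\varphi = \mathrm{id} + \sum_{j \geq k} \varphi_j, \qquad \varphi_j(A_i) \subset A_{i+j},
\]
where the sum is finite on each function. The conjugates of $\varphi$ under $\Gm$ are the elements $\varphi^{(t)} = \mathrm{id} + \sum t^j \varphi_j$ of $U_k$. We also allow $t=0$. For a function or a vector field $z$, the expression $\varphi^{(t)} z$ is polynomial in $t$.

Let $\varphi \in U_k$ and $k \leq j < 2k$. Comparing weights in $\varphi(ab) = \varphi(a)\varphi(b)$ and in $\varphi(\omega^{\otimes 2}) = \omega^{\otimes 2}$ shows that $\varphi_j \in \Ve_\omega(X)_j$. In the same way we see that $\varphi \mapsto \varphi_j$ is additive on $U_k$, and that for $z$ of weight $i$
\begin{equation}\label{eq-linear}
\varphi z = z + \sum_{k \leq j < 2k} \varphi_j \cdot z + (\text{terms of weight at least } i + 2k).
\end{equation}

\begin{proposition}\label{prop-criterion}
Assume that $X$ satisfies the following conditions.
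\begin{enumerate}
\item[(A)] We have $1 \notin \delta(\Ve(X))$ and $\Ve_\omega(X) = \delta(\Lambda)$.
\item[(B)] There is $k_0 \geq 1$ such that the map $U_k \to \Ve_\omega(X)_k$, $\varphi \mapsto \varphi_k$, is surjective for all $k \geq k_0$.
\item[(C)] There is a homogeneous LND $\xi \neq 0$ such that the homogeneous functions of negative weight in $\ker \xi$ have no common zero.
\end{enumerate}
Then for every $w \in \Ve(X)$ there is a volume preserving automorphism $\varphi$ with $(\varphi w)_0 = 0$.
\end{proposition}

We assume (A), (B) and (C) for the rest of the section. The idea is as follows. If $w$ has no component of weight below $-D$ and $k > D/2$, then by \eqref{eq-linear} the equation $(\varphi w)_0 = 0$ for $\varphi \in U_k$ is \emph{linear} in the $\varphi_j$. We move $w$ so that its lowest components have very negative weight and are general enough for this linear equation to be solvable.

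We have to treat the function $\delta w$ along with $w$. So let $V$ denote either $A$ or $\Ve_\omega(X)$. For $V = A$ let $J$ be the cotangent bundle and put $j_p z = d_p z$. For $V = \Ve_\omega(X)$ let $J$ be the bundle of those $1$-jets of vector fields whose divergence vanishes, and let $j_p z$ be the $1$-jet of $z$ at $p$. We write $\ord_p z$ for the vanishing order at $p$ of $dz$ if $z$ is a function, and of $z$ itself if $z$ is a vector field.

Let $z$ be a function or a vector field. When we speak of its \emph{$(D,L)$-window}, we mean that $z_i = 0$ for $i < -D$, and we refer to the list
\[
z_{-D},\ z_{-D+1},\ \dots,\ z_{-D+L-1}.
\]
The group $U_L$ does not change this window. The window has \emph{order at most $r$} if for each $p \in X$ one of its members satisfies $\ord_p \leq r$. It is \emph{full} if its members lie in $V$ and their jets span $J_p$ for each $p \in X$.

\begin{lemma}\label{lem-solve}
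Suppose that the $(D,L)$-window of $z$ is full and that $D \geq 2L + k_0$. Let $\tau$ have weight zero, with $\tau \in \delta(\Ve(X))$ if $z$ is a function and $\tau \in \Ve_\omega(X)$ if $z$ is a vector field. Then $(\varphi z)_0 = z_0 + \tau$ for some $\varphi \in U_{D-L}$.
\end{lemma}

\begin{proof}
Put $k = D-L+1$, so that $k \geq k_0$ and $2k > D$. Below, $j$ runs from $k$ to $D$. By (B) and additivity, we can prescribe the components $\varphi_j \in \Ve_\omega(X)_j$ of an element $\varphi \in U_k$ one after the other. By \eqref{eq-linear} it is therefore enough to find $B_j \in \Lambda_j$ with
\begin{equation}\label{eq-target}
\sum_j (\delta B_j) \cdot z_{-j} = \tau .
\end{equation}
We may look for arbitrary $B_j \in \Lambda$ and take homogeneous components afterwards. Note that the jets of the $z_{-j}$ generate the $A$-module of sections of $J$, since they span every fibre.

Let $z$ be a function. By \eqref{eq-delta} the left-hand side of \eqref{eq-target} is $-\delta(\sum_j \iota_{dz_{-j}} B_j)$. The sum is $A$-linear in $(B_j)$ and maps onto every tangent space. So it takes every value in $\Ve(X)$, and \eqref{eq-target} is solvable.

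Let $z$ be a vector field. Then the left-hand side is $-\delta(\sum_j z_{-j} \cdot B_j)$, and by (A) it suffices to show that this sum takes every value in $\Lambda$. Let $S$ be a traceless endomorphism of the tangent bundle $T$. It is a section of $J$ whose underlying vector field is zero. Hence there are $c_j \in A$ with $\sum c_j z_{-j} = 0$ such that, in local coordinates, the same combination of the Jacobian matrices of the $z_{-j}$ equals $S$. We have $\sum z_{-j}(c_j) = \delta(\sum c_j z_{-j}) = 0$. For $B \in \Lambda$ it follows that
\[
\sum_j z_{-j} \cdot (c_j B) = \sum_j c_j \, (z_{-j} \cdot B) = -S(B),
\]
where $S$ acts on $\bigwedge^2 T$ as a derivation. Since $n \geq 3$, the bundle map $\mathfrak{sl}(T) \otimes \bigwedge^2 T \to \bigwedge^2 T$ is surjective. Thus every element of $\Lambda$ is a sum of elements $S(B)$.
\end{proof}

\begin{lemma}\label{lem-jets}
Let $z \in V$ and $M \geq k_0$.
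\begin{enumerate}
\item The linear span of the orbit $U_M z$ is stable under $\Ve_\omega(X)_k$ for all $k \geq M$.
\item If $\ord_p z \leq r$, then $J_p$ is spanned by the jets $j_p(\theta_1 \cdots \theta_q \cdot z)$, where $q \leq r+1$ and the $\theta_i \in \Ve_\omega(X)$ are homogeneous with weights between $M$ and $M+r+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be in the span and let $\varphi \in U_k$. The polynomial $\varphi^{(t)} y$ has its values in the span, and so its coefficient $\varphi_k \cdot y$ of $t^k$ lies there too. Now apply (B).

(2) First let the $\theta_i$ be arbitrary formal vector fields at $p$ with zero divergence. Applying at most $r$ coordinate fields to $z$, we obtain $y$ with $\ord_p y = 0$. If $y$ is a function, every covector equals $d_p(\theta \cdot y)$ for a traceless linear field $\theta$. If $y$ is a vector field, it can be rectified, so $B \mapsto y \cdot B$ is surjective on formal bivector fields. By the formal Poincar\'e lemma, $[\delta B, y] = -\delta(y \cdot B)$ then runs through all formal fields with zero divergence. In both cases we obtain all of $J_p$.

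The jet $j_p(\theta_1 \cdots \theta_q \cdot z)$ is multilinear in the $\theta_i$ and depends only on their $(r+2)$-jets. Writing $\theta_i = \delta B_i$, it remains to show that $\Lambda_M + \dots + \Lambda_{M+r+3}$ realizes all $(r+3)$-jets at $p$. Since the action is free, $X$ is a principal $\Gm$-bundle over the affine variety $Y = \operatorname{Spec} A_0$. Each $\Lambda_k$ is the module of sections of a vector bundle on $Y$, so finite jets of such sections can be prescribed. In a local trivialization of $X \to Y$ with fibre coordinate $t$, the bivector fields of weight $k$ are $t^k$ times those of weight zero. The claim follows, as $t^M, \dots, t^{M+r+3}$ span the $(r+3)$-jets at any point of $\Gm$.
\end{proof}

The next proof uses an induction on the dimension of a degeneracy locus, as in the proof of \cite[Theorem 1.1]{AR26}. The essential point is that the length $L$ does not depend on $D$.

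\begin{lemma}\label{lem-window}
For all $r \geq 0$ and $C \geq 1$ there is $L = L(r,C) \geq C$ with the following property. If $z \in V$ and the $(D,C)$-window of $z$ has order at most $r$, then the $(D,L)$-window of $\psi z$ is full for some $\psi \in U_C$.
\end{lemma}

\begin{proof}
For $M \geq \max(C,k_0)$ let $J_p(z,M)$ be the span of the $j_p z_i$ with $i < -D+M$. Let $\rho$ be the minimum of its dimension over all $p$, and let $Z \subset X$ be the closed set where the minimum is attained. Suppose that $\rho < \operatorname{rk} J$. Choose points $p_1, \dots, p_l$, one in each irreducible component of $Z$. Put $M' = C + (r+1)(M+r+3)$ and consider the graded subspaces
\[
W_\nu = \{ y \in V : j_{p_\nu} y_i \in J_{p_\nu}(z,M) \text{ for all } i < -D+M' \}.
\]

We claim that $U_M z \not\subset W_\nu$. Otherwise, choose $i < -D+C$ with $\ord_{p_\nu} z_i \leq r$ and let $\theta_1, \dots, \theta_q$ be as in Lemma \ref{lem-jets}(2). By Lemma \ref{lem-jets}(1), the space $W_\nu$ contains $\theta_1 \cdots \theta_q \cdot z$. Hence it contains the homogeneous component $\theta_1 \cdots \theta_q \cdot z_i$, whose weight is less than $-D+M'$. Lemma \ref{lem-jets}(2) now gives $J_{p_\nu}(z,M) = J_{p_\nu}$, a contradiction.

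Choose $\alpha_\nu \in U_M$ with $\alpha_\nu z \notin W_\nu$, and put $\psi = \alpha_1^{(t_1)} \cdots \alpha_l^{(t_l)}$. Then $\psi z$ is polynomial in $(t_1, \dots, t_l) \in \KK^l$, and its value at the $\nu$-th unit vector is $\alpha_\nu z$. For general parameters, $\psi z$ therefore lies in none of the $W_\nu$. As $\psi \in U_M$, the elements $z$ and $\psi z$ have the same $(D,M)$-window. Thus $\psi z$ still satisfies the hypothesis of the lemma, and
\[
J_p(\psi z, M') \supset J_p(z,M)
\]
for all $p$, with strict inclusion at $p_1, \dots, p_l$.

When we replace $(z,M)$ by $(\psi z, M')$, either $\rho$ increases, or $\rho$ stays the same and $\dim Z$ decreases. Starting from $M = \max(C,k_0)$, we reach $\rho = \operatorname{rk} J$ after at most $(n+1) \operatorname{rk} J$ steps. Let $L$ be the result of applying $M \mapsto M'$ this many times, for the larger of the two bundles $J$.
\end{proof}

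It remains to produce arbitrarily deep windows of bounded length and bounded order. This is the purpose of condition (C).

\begin{lemma}\label{lem-shear}
Let $w \in \Ve(X)$ and $y = \delta w$. Assume that $\xi(y) \neq 0$, or that $y = 0$ and $w \wedge \xi \neq 0$. Then there are $r$ and $C$ with the following property. For every $Q \geq 1$ there are a volume preserving automorphism $\sigma$ and integers $D_1 \geq Q$ and $D_2 \geq D_1 + Q$ such that the $(D_2,C)$-window of $\sigma w$ and, if $y \neq 0$, the $(D_1,C)$-window of $\sigma y$ have order at most $r$.
\end{lemma}

\begin{proof}
In this proof $z$ stands for $w$, or for $y$ if $y \neq 0$. For $g \in \ker \xi$ and $\eta \in \Ve(X)$ we have
\begin{equation}\label{eq-replica}
[g\xi,\eta] = g[\xi,\eta] - \eta(g)\xi .
\end{equation}
It follows that $(F\xi) \cdot (g\xi) \cdot \eta = (Fg\xi) \cdot \xi \cdot \eta$ for $F, g \in \ker\xi$. The same identity holds for functions in place of $\eta$. Hence
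\begin{equation}\label{eq-exp}
\exp(F\xi)\, z = z + \sum_{j=1}^{m} \frac{1}{j!} \, (F^j \xi) \cdot \xi^{j-1} \cdot z ,
\end{equation}
where $m = m(z)$ is the largest $j$ such that $(g\xi) \cdot \xi^{j-1} \cdot z \neq 0$ for some $g \in \ker\xi$. This number is finite and does not depend on $F$.

We claim that $m(w) \geq 1$, and that $m(w) > m(y) \geq 1$ if $y \neq 0$. By \eqref{eq-replica}, a vector field commuting with all $g\xi$ annihilates $\ker\xi$, which has transcendence degree $n-1$. So it equals $h\xi$ for a rational function $h$ with $\xi(h)=0$, and its divergence is zero. If $y = 0$, then $w$ is not of this form. If $y \neq 0$, then $\xi^{m(y)} \cdot w$ is not of this form, since its divergence is $\xi^{m(y)}(y) \neq 0$. The claim follows.

Put $\eta = \xi^{m(w)-1} \cdot w$. By (C), after taking powers, there are non-zero $f_1, \dots, f_s \in \ker\xi$ of the same weight $-d < 0$ without common zero. We can arrange that
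\begin{equation}\label{eq-generic}
[\xi,\eta] \neq 0 \qquad \text{or} \qquad \eta(f_i) \neq 0 \text{ for all } i .
\end{equation}
Indeed, if $[\xi,\eta] = 0$, then $\eta(g) \neq 0$ for some homogeneous $g \in \ker\xi$. If $\eta$ annihilates every $f_i$, we adjoin $g^d f_1^a$ with $a$ large and replace the $f_i$ by powers of the same weight as this function. Now one of the functions is not annihilated by $\eta$, and we add it to those that are.

Choose $b$ such that the weights of $z$ lie in $[-b,b]$, and such that the weights of $(g\xi) \cdot \xi^{j-1} \cdot z$ lie in $[a-b,a+b]$ whenever $g \in \ker \xi$ has weight $a$. Put
\[
c_i = (2b+1)(m(w)+1)^i, \qquad F = \sum_{i=1}^s f_i^{N+c_i}, \qquad \sigma = \exp(F\xi),
\]
where $N$ is large. By \eqref{eq-exp}, all weights of $\sigma z$ are at least $-D(z)$, where
\[
D(z) = d\,m(N+c_s) + b .
\]

The terms in the multinomial expansion of $F^m$ have the weights $-d(mN + \sum k_i c_i)$ with $k_i \geq 0$ and $\sum k_i = m$. Any two of these differ by more than $2b$. So their contributions to the summand $j=m$ of \eqref{eq-exp} have no weight in common. These contributions have weights at most $-dmN+b$. The rest of \eqref{eq-exp} has weights at least $-d(m-1)(N+c_s)-b$, which is larger when $N$ is large. Therefore, up to the factor $1/m!$, the non-zero homogeneous components of
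\[
P_i = (f_i^{e}\xi) \cdot \xi^{m-1} \cdot z, \qquad e = m(N+c_i),
\]
are members of the $(D(z),C)$-window of $\sigma z$, where $C = d\, m(w) c_s + 2b + 1$.

For $z = y$ we have $P_i = f_i^e \, \xi^m(y)$, and for $z = w$ we have
\[
P_i = f_i^{e-1} \bigl( f_i [\xi,\eta] - e \, \eta(f_i) \xi \bigr).
\]
By \eqref{eq-generic}, for large $N$ each $P_i$ is a power of $f_i$ times a non-zero element of a finite-dimensional space $W$ that does not depend on $N$. The vanishing orders of non-zero elements of $W$ are bounded by some $r$: the pairs with vanishing order at least $k$ form a decreasing sequence of closed subsets of $X \times \mathbb{P}(W)$ with empty intersection.

Given $p \in X$, choose $i$ with $f_i(p) \neq 0$. Then $P_i$ vanishes to order at most $r$ at $p$, and so does one of its homogeneous components. If this component is a function $a$, its weight $k$ is non-zero, and $ka = da(E)$ shows that $da$ also vanishes to order at most $r$. So the $(D(z),C)$-window of $\sigma z$ has order at most $r$.

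Finally, take $D_2 = D(w)$, and take $D_1 = D(y)$ if $y \neq 0$ and $D_1 = Q$ otherwise. By the claim above, the required inequalities hold for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
We may assume $w \neq 0$. We replace $w$ several times by its image under a volume preserving automorphism, and always write $y = \delta w$.

If $y \neq 0$, then $y$ is not constant by (A). Apply Lemma \ref{lem-jets} at a point where $\xi$ does not vanish, to $y$ if $y \neq 0$ and to $w$ otherwise. It shows that, after applying an element of $U_{k_0}$, the hypothesis of Lemma \ref{lem-shear} holds. Let $r$ and $C$ be the constants of that lemma, and put
\[
L_1 = L(r,C), \qquad L_2 = L(r,L_1), \qquad Q = 2L_2 + k_0 .
\]
Apply the automorphism $\sigma$ that belongs to this $Q$. We continue in four steps, and omit the first and the third if $y = 0$.
\begin{enumerate}
\item By Lemma \ref{lem-window}, an element of $U_C$ makes the $(D_1,L_1)$-window of $y$ full. It does not change the $(D_2,C)$-window of $w$.
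\item The members of the $(D_2,L_2)$-window of $w$ have zero divergence, since their weights are less than $-D_1$. Let $z \in \Ve_\omega(X)$ be their sum. Its $(D_2,L_1)$-window has order at most $r$. By Lemma \ref{lem-window}, an element of $U_{L_1}$ makes the $(D_2,L_2)$-window of $z$ full, and hence that of $w$. It does not change the $(D_1,L_1)$-window of $y$.
\item We have $y_0 = \delta(w_0)$. By Lemma \ref{lem-solve}, an element of $U_{D_1-L_1}$ achieves $y_0 = 0$. Since $D_1 - L_1 \geq L_2$, it does not change the $(D_2,L_2)$-window of $w$.
\item Now $w_0 \in \Ve_\omega(X)$, and Lemma \ref{lem-solve} with $\tau = -w_0$ finishes the proof. \qedhere
\end{enumerate}
\end{proof}

\section{Homogeneous spaces}

Let $X = G/H$ be as in Theorem \ref{thm-homogeneous}. We check the conditions of Proposition \ref{prop-criterion}. Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$, and let $\kappa$ be the Killing form of $\fg$. As $\kappa$ is non-degenerate on $\fh$, the group $H$ acts on $\fg/\fh$ with determinant $\pm 1$. This gives the invariant volume form $\omega$, up to sign.

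\begin{lemma}\label{lem-A}
Condition \textup{(A)} holds for $X$.
\end{lemma}

\begin{proof}
By lifting to $G/H^\circ$ and averaging over $H/H^\circ$, we may assume that $H$ is connected. Then (A) says that $\omega$ is not exact and that $H^{n-1}_{\mathrm{dR}}(X) = 0$. By the Lefschetz principle we may take $\KK = \CC$, and by Grothendieck's comparison theorem \cite{Gro66} we may use singular cohomology. The space $X$ deformation retracts onto the quotient $X_c$ of suitable maximal compact subgroups of $G$ and $H$. This is a closed orientable $n$-manifold with finite fundamental group. Poincar\'e duality gives $H^{n-1}(X_c,\CC) = 0$. The restriction of $\omega$ to the totally real submanifold $X_c$ is a non-zero invariant form, so its integral is non-zero.
\end{proof}

\begin{lemma}\label{lem-C}
There is a free $\Gm$-action on $X$ that commutes with $G$, preserves $\omega$ and satisfies condition \textup{(C)}. Moreover, there is a homomorphism $\SL_2 \to G$ under which $\SL_2$ has a three-dimensional orbit in $X$. In particular, $\dim X \geq 3$.
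\end{lemma}

\begin{proof}
The Lie algebra of $N_G(H)/H$ is $(\fg/\fh)^H = \fg^H/\fh^H$. Hence the reductive group $Z_G(H)^\circ$ is strictly larger than its central torus $Z(H)^\circ$, and so is any of its maximal tori. Since $\kappa$ is rational and positive definite on cocharacters, there is a non-trivial $\lambda \colon \Gm \to Z_G(H)$ whose derivative $\dot\lambda$ is orthogonal to $\fh^H$. The linear form $\kappa(\dot\lambda, \cdot)$ is $H$-invariant, so it vanishes on all of $\fh$.

Let $\fg = \bigoplus \fg_j$ be the grading defined by $\lambda$. Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\geq 0}$, and let $P_u$ be its unipotent radical. We have $H \subset P$ and $\fh \subset \fg_0$. The tensor product of the lines $\det \fg_{\geq j} \subset \bigwedge \fg$, taken over the $j \geq 1$ with $\fg_{\geq j} \neq 0$, is a line $\KK v$ in a representation of $G$. Its stabilizer is $P$, which acts on it by a character $\chi$. For $x \in \fg_0$ we have
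\[
d\chi(x) = \sum_{j \geq 1} j \operatorname{tr}(\ad x|_{\fg_j}) = \tfrac12 \kappa(\dot\lambda,x).
\]
So $\chi$ is trivial on $H^\circ$ and $\chi \circ \lambda$ has positive degree. Replacing $v$ by a tensor power, we may assume that $H$ fixes $v$.

Let $t \in \Gm$ act by $gH \mapsto g\lambda(t)^{-1}H$. The stabilizer of every point is the finite group $\lambda^{-1}(H)$. Dividing by it, we obtain a free $\Gm$-action. It preserves $\omega$, because $\lambda$ acts on $\fg/\fh$ with determinant one. The coordinates of the map $gH \mapsto gv$ are homogeneous of negative weight and have no common zero.

Let $\mathfrak{z} = \fg_j$ for the largest $j$ with $\fg_j \neq 0$. This is a $P$-module on which $P_u$ acts trivially. Twisting the associated vector bundle on $G/P$ by a high power of the ample line bundle defined by $v$, we find $N$ and a non-zero morphism $\zeta \colon G \to \mathfrak{z}$ with
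\[
\zeta(gq) = \chi(q)^N \operatorname{Ad}(q^{-1}) \zeta(g), \qquad q \in P .
\]
Since $\chi$ is trivial on $H$ and on $P_u$, the formula $gH \mapsto g \exp(s\zeta(g)) H$ defines a $\mathbb{G}_a$-action on $X$ that leaves $gv$ unchanged. Its LND $\xi$ is non-zero because $\mathfrak{z} \cap \fh = 0$. It is homogeneous because $\lambda$ acts on $\mathfrak{z}$ by scalars. This proves (C).

Finally, choose a maximal torus of $G$ containing the image of $\lambda$, and a root $\alpha$ with $\langle \alpha,\lambda \rangle > 0$. The corresponding copy of $\mathfrak{sl}_2$ meets $\fg_0$ in the line of the coroot. The coroot is not orthogonal to $\dot\lambda$, so this $\mathfrak{sl}_2$ meets $\fh$ trivially.
\end{proof}

For condition (B) we adapt to positive weights the method of semi-compatible pairs, which Kaliman and Kutzschebauch developed for the volume density property \cite{KK16, KK17}. The following statement goes back to Donzelli, Dvorsky and Kaliman \cite{DDK10} for fixed point free actions on smooth varieties; see also \cite{ADFHK25}. We need it without these restrictions and include a proof.

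\begin{lemma}\label{lem-conductor}
Let $\SL_2$ act on an affine variety $Z$ with a three-dimensional orbit. Let $R = \KK[Z]$, and let $R^+$ and $R^-$ be the rings of invariants of the upper and lower unitriangular subgroups $N^+$ and $N^-$. Then the subalgebra $R^+R^-$ contains a non-zero ideal of $R$.
\end{lemma}

\begin{proof}
It is enough to show that $R$ is finite over $R^+R^-$ and has the same field of fractions, for then the conductor is non-zero. We refer to \cite{PV94} for the invariant theory used below.

For finiteness we embed $Z$ equivariantly and so assume that $Z$ is a representation. Suppose that all homogeneous elements of $R^+$ of positive degree vanish at $x \in Z$. Then $(x,(1,0))$ lies in the null cone of $Z \oplus \KK^2$. By the Hilbert--Mumford criterion it is contracted to zero by a one-parameter subgroup. This subgroup contracts $(1,0)$, so it is $N^+$-conjugate to a positive power of $t \mapsto \operatorname{diag}(t,t^{-1})$. Hence $x$ lies in the sum of the positive weight spaces of the diagonal torus. For $R^-$ we obtain the negative weight spaces. Thus the homogeneous elements of positive degree in $R^+R^-$ have the origin as their only common zero, and $R$ is finite over $R^+R^-$.

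The fields of fractions of $R^\pm$ are the fields of rational $N^\pm$-invariants. By Rosenlicht's theorem they separate general $N^\pm$-orbits. So we have to show that $N^+x \cap N^-x = \{x\}$ for general $x \in Z$. This holds if the stabilizer of $x$ meets $N^-N^+ = \{ g : g_{11} = 1 \}$ only in the identity. A non-trivial element of finite order has a diagonal conjugate, and for it $g_{11} \neq 1$. Hence the condition holds on a dense open subset of every three-dimensional orbit. These orbits fill a dense open subset of $Z$ and the condition is constructible, so it holds for general $x$.
\end{proof}

\begin{lemma}\label{lem-B}
The action of Lemma \ref{lem-C} satisfies condition \textup{(B)}.
\end{lemma}

\begin{proof}
Let $\fn_k = \{ \varphi_k : \varphi \in U_k \}$ and $\fn = \bigoplus_{k \geq 1} \fn_k$. Each $\fn_k$ is a $G$-stable linear subspace; for scalar multiples use $\varphi^{(t)}$. Let $\theta$ be a homogeneous LND of weight $j \geq 0$. If $j > 0$, then $\exp\theta \in U_j$ and so $\theta \in \fn$. The group commutator of $\exp\theta$ with $\varphi \in U_k$ lies in $U_{j+k}$, and its component of weight $j+k$ is $[\theta,\varphi_k]$. If $j=0$, then $\exp(t\theta)$ normalizes $U_k$ and preserves $\fn_k$. In both cases
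\begin{equation}\label{eq-stable}
[\theta,\fn] \subset \fn .
\end{equation}

The ring $R = \bigoplus_{k \geq 0} A_k$ is finitely generated and $G$-stable. Its field of fractions is $\KK(X)$, since $A_k \neq 0$ for all $k \in \ZZ$. Consider the graded $G$-stable $R$-module
\[
\mathcal{M} = \Bigl\{ B \in \bigoplus_{k \geq 1} \Lambda_k : \delta(aB) \in \fn \text{ for all } a \in R \Bigr\}.
\]
By (A) it suffices to prove that $\mathcal{M}_k = \Lambda_k$ for large $k$.

First we show that $\mathcal{M} \neq 0$. Take the $\SL_2$-action of Lemma \ref{lem-C}, and let $e_\pm$ be the LNDs of $N^\pm$. They have weight zero and $e_+ \wedge e_- \neq 0$. If $a \in R^+$ and $b \in R^-$ are homogeneous and $ab$ has positive weight, then
\[
\delta(ab \, e_+ \wedge e_-) = [ae_+, be_-] \in \fn
\]
by \eqref{eq-delta} and \eqref{eq-stable}. By Lemma \ref{lem-conductor}, the graded algebra $R^+R^-$ contains a non-zero ideal $I$ of $R$. Hence $A_1 I \, e_+ \wedge e_- \subset \mathcal{M}$.

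Next, $\mathcal{M}$ is stable under every homogeneous LND $\theta$ of non-negative weight, because
\[
\delta(a \, \theta \cdot B) = [\theta, \delta(aB)] - \delta(\theta(a) B).
\]
Let $\mathcal{T}$ be the $\KK(X)$-vector space of rational vector fields, and let $\mathcal{W} \subset \bigwedge^2 \mathcal{T}$ be the span of $\mathcal{M}$. Nilpotent elements span $\fg$, so some of them induce a basis $\theta_1, \dots, \theta_n$ of $\mathcal{T}$. These are LNDs of $R$ of weight zero. Let $a \in R$ be homogeneous with $\theta_i(a) = 0$. The operator $B \mapsto a(\theta_i \cdot B) - (a\theta_i) \cdot B$ preserves $\mathcal{M}$, and it is the action of $\theta_i \otimes da \in \operatorname{End}(\mathcal{T})$. The kernel of $\theta_i$ on $R$ has transcendence degree $n-1$, so these differentials $da$ span the annihilator of $\theta_i$. Thus $\mathcal{W}$ is stable under all off-diagonal matrix units for the basis $(\theta_i)$, and hence under $\mathfrak{sl}(\mathcal{T})$. By irreducibility, $\mathcal{W} = \bigwedge^2 \mathcal{T}$.

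So $\mathcal{M}$ contains a homogeneous basis of $\bigwedge^2 \mathcal{T}$. Multiplying its elements by homogeneous functions in $R$, we see that $\mathcal{M}_k$ contains such a basis for all large $k$. For these $k$, the finitely generated $A_0$-module $\Lambda_k/\mathcal{M}_k$ is a torsion module. Its annihilator is a non-zero $G$-stable ideal of $A_0$. Since $G$ acts transitively on $\operatorname{Spec} A_0$, this ideal is $A_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-homogeneous} and \ref{thm-groups}]
By Lemmas \ref{lem-A}, \ref{lem-C} and \ref{lem-B}, we can apply Proposition \ref{prop-criterion}. Given $w$, we obtain a volume preserving $\varphi$ with $(\varphi w)_0 = 0$. Then
\[
\varphi w = [E,\eta], \qquad \text{where } \eta = \sum_{k \neq 0} \frac{1}{k} (\varphi w)_k ,
\]
and so $w = [\varphi^{-1}E, \varphi^{-1}\eta]$. If $w$ has zero divergence, then so do both factors. This proves Theorem \ref{thm-homogeneous}. Taking $H$ trivial gives Theorem \ref{thm-groups} for semisimple groups. For the other connected groups it is the result of \cite[Section 2]{DKR21} quoted in the introduction.
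\end{proof}

\begin{example}\label{ex-stiefel}
The bracket width of $\Ve(X)$ is one for the Stiefel varieties $\SL_n/\SL_k$ and $\mathrm{Sp}_{2n}/\mathrm{Sp}_{2k}$ with $1 \leq k < n$, and $\mathrm{SO}_n/\mathrm{SO}_k$ with $1 \leq k \leq n-2$. The space $\SL_n/\SL_{n-1}$ is the quadric $x_1y_1 + \dots + x_ny_n = 1$. The width remains one after taking the product of any of these spaces with an affine homogeneous space of a semisimple group.
\end{example}

\section{Rational vector fields}

We use the following formula. It extends the use of the fields $x^l \partial_x$ on $\Gm$ in \cite[Section 2]{DKR21}.

\begin{lemma}\label{lem-formula}
Let $\partial, \mu, \nu$ be rational vector fields, and let $a, g, h$ be rational functions with $h \neq 0$. If
\begin{equation}\label{eq-system}
[\partial,\nu] = h\mu \qquad \text{and} \qquad \partial(g) = h^2 a - \nu(h),
\end{equation}
then $[h^{-1}\partial, \, \nu + g h^{-1}\partial] = a\partial + \mu$.
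\end{lemma}

\begin{proof}
We have $[h^{-1}\partial, \nu] = \mu + h^{-2}\nu(h)\partial$ and $[h^{-1}\partial, gh^{-1}\partial] = h^{-2}\partial(g)\partial$.
\end{proof}

The obstructions to \eqref{eq-system} lie in the de Rham cohomology of a curve. We remove them by the count of coefficients that underlies the Tsen--Lang theorem \cite{Lan52}.

\begin{proof}[Proof of Theorem \ref{thm-rational}]
We may assume that the variety has dimension $m+1 \geq 1$. Let $\mathbb{F}$ be its function field, with transcendence basis $t, s_1, \dots, s_m$. Let $\partial, \partial_1, \dots, \partial_m$ be the corresponding partial derivatives, and put $\Bbbk = \KK(s_1, \dots, s_m)$. Write the given vector field as $a\partial + \mu$ with $\mu = \sum_j a_j \partial_j$.

Choose a non-zero $q \in \Bbbk[t]$ such that the integral closure $S$ of $\Bbbk[t,q^{-1}]$ in $\mathbb{F}$ is \'etale over $\Bbbk[t,q^{-1}]$ and contains $a, a_1, \dots, a_m$. The ring $S$ is stable under $\partial$ and the $\partial_j$. The space $S/\partial S$ is the first de Rham cohomology of a smooth affine curve over $\Bbbk$, so it has finite dimension $r$ over $\Bbbk$.

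The functions $h \in S$ with $ha_j \in \partial S$ for all $j$ form a $\Bbbk$-subspace of finite codimension in $S$. Choose linearly independent elements $h_1, \dots, h_N$ in it, where $N > 2^m r$, and choose $b_{ij} \in S$ with $\partial(b_{ij}) = h_i a_j$. For polynomials $c_1, \dots, c_N \in \KK[s_1, \dots, s_m]$ of degree at most $d$, put
\[
h = \sum_i c_i h_i, \qquad \nu = \sum_{i,j} c_i b_{ij} \partial_j .
\]
Then $[\partial,\nu] = h\mu$. Moreover,
\[
h^2 a - \nu(h) = \sum_{i,l} c_i c_l \Bigl( h_i h_l a - \sum_j b_{ij} \partial_j(h_l) \Bigr) - \sum_{i,j,l} c_i \, \partial_j(c_l) \, b_{ij} h_l .
\]

Express the class of this element in a basis of $S/\partial S$, and clear the denominators, which do not depend on the $c_i$. We obtain $r$ polynomials in $s_1, \dots, s_m$ of degree at most $2d+d_0$, with $d_0$ independent of $d$. Their coefficients are quadratic forms over $\KK$ in the coefficients of the $c_i$. Since $N > 2^m r$, for large $d$ we have
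\[
N \binom{d+m}{m} > r \binom{2d+d_0+m}{m}.
\]
So there are more unknowns than forms, and the forms have a non-trivial common zero. For this choice of the $c_i$ we have $h \neq 0$ and $h^2a - \nu(h) = \partial(g)$ with $g \in S$. Lemma \ref{lem-formula} finishes the proof.
\end{proof}

The curves of \cite{DKR21} show that poles cannot always be avoided. No poles arise when $h$ can be chosen to be a unit and the other data are regular.

\begin{example}\label{ex-cylinder}
Let $Y$ be a smooth affine variety, let $0 \neq f \in \KK[Y][t]$, and let $X = \{ f \neq 0 \} \subset Y \times \mathbb{A}^1$. Then the bracket width of $\Ve(X)$ is one.

Indeed, write a vector field as $a\partial_t + \mu$ with $\mu(t) = 0$. Take $h = f^k$ with $k$ so large that $ha$ and $h\mu$ are regular on $Y \times \mathbb{A}^1$. Both equations in \eqref{eq-system} are then solved by integrating polynomials in $t$. In particular, the width of $\Ve(\mathbb{A}^1 \setminus \{p_1, \dots, p_l\})$ is one for all $l$. In \cite[Section 3 of the arXiv version]{DKR21} it was conjectured to be two for $l \geq 2$.
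\end{example}

\end{document}
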